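\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Peano's theorem for degenerate systems of PDEs\\ and the optimality of logarithmic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the systems $\partial_tu+\cL u+F(t,x,u,\sigma^*\nabla u)=0$, where $\cL$ generates a possibly degenerate diffusion with smooth coefficients and $F$ is merely continuous. For locally irreducible diffusions, we prove that all these systems are solvable if and only if the transition semigroup is locally compact. If it is, Sobolev solutions exist for $p$-integrable data and super-linear $F$. If it is not, then for every modulus of continuity violating Osgood's condition there is a system of two equations, with zero data and a bounded $F(t,x,u)$ having that modulus, which has no distributional solution on any time interval. Thus the logarithmic condition of Bahlali, Essaky and Hassani is optimal for existence, and not only for uniqueness. As applications, we show that for controllable diffusions Peano's theorem holds when H\"ormander's condition is satisfied almost everywhere and fails when it is violated on an open set, and we obtain Markovian BSDEs with no Markovian solution.
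\end{abstract}

\section{Introduction}

An ordinary differential equation with a bounded continuous right-hand side always has a solution. Conditions of Lipschitz or Osgood type serve only to make it unique. The same is true of reaction--diffusion systems driven by the Laplacian. In this paper we show that it is false between these two cases, for instance for the operator
\begin{equation}\label{grushin}
\tfrac12\big(\partial_1^2+a(x_1)^2\partial_2^2\big),\qquad a(x_1)=e^{-1/x_1}\one_{\{x_1>0\}},
\end{equation}
and we determine, in a large class of operators, exactly when it is true.

Let $W$ be an $r$-dimensional Wiener process and let $X^{t,x}$ be the solution in $\R^k$ of $dX_s=b(X_s)ds+\sigma(X_s)dW_s$, $X_t=x$. Its generator is
$\cL=\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}\partial^2_{ij}+\sum_ib_i\partial_i$. The systems under study, for an unknown $u$ with values in $\R^d$, are
\[
\partial_tu+\cL u+F(t,x,u,\sigma^*\nabla u)=0\quad\text{on }(0,T)\times\R^k,\qquad u(T,\cdot)=g.
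\tag{$\cP^{(g,F)}$}
\]
Through $Y_s=u(s,X_s^{t,x})$ they correspond to the backward stochastic differential equations (BSDEs)
\begin{equation}\label{bsde}
Y_s=g(X^{t,x}_T)+\int_s^TF(s',X^{t,x}_{s'},Y_{s'},Z_{s'})\,ds'-\int_s^TZ_{s'}\,dW_{s'} .
\end{equation}

We first recall what is known. For Lipschitz $F$, equation \eqref{bsde} was solved by Pardoux and Peng \cite{PP}, and Sobolev solutions of $(\cP^{(g,F)})$ were obtained in \cite{BL,BM} without any ellipticity. Bahlali, Essaky and Hassani \cite{BEH} still allow an arbitrary degeneracy, and they treat $p$-integrable data and nonlinearities such as $-u\log|u|$. Their existence and uniqueness theorem rests on a condition, recalled below as (A.4), in which the monotonicity constant of $F$ at level $N$ grows like $\log N$. For BSDEs under conditions of Osgood type, see also \cite{Mao}.

A second line of work asks only that $F$ be continuous. One equation can then be solved by comparison \cite{LS}. For systems, Hamad\`ene, Lepeltier and Peng \cite{HLP} constructed Markovian solutions under an $L^2$-domination condition on the transition probabilities of $X$. Variants of this condition are used in \cite{HM} and in the recent paper \cite{HSW}, and the quadratic theory of \cite{XZ} assumes uniform ellipticity.

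The existence results for systems therefore assume either that $F$ is not far from Lipschitz, or that $X$ has a smoothing effect. It is natural to ask whether any such assumption is needed. We know of no earlier example of a system $(\cP^{(g,F)})$ with smooth $\sigma,b$, bounded $g$ and bounded continuous $F$ which has no solution.

The first purpose of this paper is to answer this question. Suppose that $X$ is locally irreducible. Theorem \ref{main} states that $(\cP^{(g,F)})$ is solvable for all continuous $F$ \emph{if and only if} the semigroup of $X$ is locally compact. Sufficiency is proved under the growth conditions of \cite{BEH}, with (A.4) removed; this half is close in spirit to \cite{HLP}. Necessity is the main point. It is proved in a strong form: two equations suffice, $g=0$, and $F$ is bounded, does not involve $\nabla u$, and has any prescribed non-Osgood modulus of continuity.

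The second purpose is to express this criterion in terms of the coefficients. Suppose that the columns of $\sigma$ connect any two points of $\R^k$. Then existence holds if H\"ormander's bracket condition is satisfied almost everywhere, and it fails if that condition is violated on a nonempty open set (Theorem \ref{geo}).

Peano's theorem is known to fail in infinite-dimensional Banach spaces \cite{Di,Go}, even for an arbitrary non-Osgood modulus \cite{Sh}. We borrow from these works the idea of forcing a new direction during each of a sequence of time intervals which accumulate at the initial time. The rotation towards that direction is inspired by Kakutani's map without fixed points \cite{Ka}. The essential difficulty is that the vector fields in such examples use global information on the unknown, such as its norm, whereas a reaction term sees only the value $u(t,x)$. Indeed no example exists when $\cL=0$. Our main tool, Proposition \ref{average}, shows that an irreducible diffusion supplies the missing information. In an arbitrarily short time, one auxiliary equation can compute the spatial mean of a bounded function and deliver it to almost all points, uniformly over that function. Non-existence thus appears when the noise is strong enough to carry information, but too weak to destroy all oscillations.

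We point out some further features of the results.

\smallskip
$\bullet$ The theorem of \cite{BEH} becomes false, already in its existence part, if $\log N$ is replaced by $(\log N)^{1+\eps}$ in (A.4).

$\bullet$ Neither the number of equations nor the condition on the modulus can be improved (Proposition \ref{sharp}).

$\bullet$ Non-existence also occurs for autonomous systems $\partial_tu+\cL u+F(u)=0$ with $F$ bounded and H\"older continuous.

$\bullet$ Some smoothing hypothesis, such as the domination condition of \cite{HLP}, is necessary in order to obtain Markovian solutions of \eqref{bsde} (Corollary \ref{markov}).

\smallskip
Section 2 contains the assumptions, the main result and some examples. The main result is proved in Section 3. Section 4 gives the applications to H\"ormander's condition and to BSDEs.

\section{Definition, assumptions, main result and examples}

Throughout, $\sigma$ and $b$ belong to $C_b^\infty$, the space of smooth functions which are bounded together with all their derivatives. We write $X^x=X^{0,x}$, $P_tf(x)=\E f(X^x_t)$, and $P_t(x,dy)$ for the transition probability. The formal adjoint of $\cL$ is $\cL^*$. We put $\jx=(1+|x|^2)^{1/2}$, $\mu_\delta(dx)=e^{-\delta\jx}dx$ and $\mu=\mu_1$.

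\subsection{Definition}

Let $0\le T_0<T$. A function $u$ is a \emph{distributional solution} of $(\cP^{(g,F)})$ on $(T_0,T]$ if $u$ and $h:=F(\cdot,\cdot,u,\sigma^*\nabla u)$ belong to $L^1((T_0,T)\times\R^k,dt\,\mu_\delta)$ for some $\delta>0$, and
\[
\int_{T_0}^T\!\!\int\big[u(-\partial_t\varphi+\cL^*\varphi)+h\varphi\big]\,dx\,dt+\int g\,\varphi(T,\cdot)\,dx=0
\qquad\text{for all }\varphi\in C_c^\infty((T_0,T]\times\R^k).
\]
If $F$ depends on $z$, the distribution $\sigma^*\nabla u$ is required to be a locally integrable function. Otherwise nothing is required of it.

We call $u$ a \emph{Sobolev solution} if moreover $T_0=0$ and, for some $\beta>1$ and $\delta>0$, we have $u\in C([0,T];L^\beta(\mu_\delta))$ and $\sigma^*\nabla u\in L^\beta(dt\,\mu_\delta)$. This is the class of solutions used in \cite{BEH}.

\subsection{Assumptions}

The assumptions on the data are those of \cite[Section 4]{BEH}. There are $p>1$ and $\delta>0$ such that:

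\medskip\noindent
\textbf{(A.0)} $g\in L^p(\mu_\delta;\R^d)$.

\smallskip\noindent
\textbf{(A.1)} $F$ is Borel, and $F(t,x,\cdot,\cdot)$ is continuous for a.e.\ $(t,x)$.

\smallskip\noindent
\textbf{(A.2)} There are $M\ge0$ and nonnegative $\eta\in L^{(p/2)\vee1}(dt\,\mu_\delta)$, $f^0\in L^p(dt\,\mu_\delta)$ such that
\[
y\cdot F(t,x,y,z)\le\eta(t,x)+f^0(t,x)|y|+M\jx|y|^2+\sqrt{M\jx}\,|y||z| .
\]
\textbf{(A.3)} There are $q>1$, $\alpha\in(1,p)$, $\alpha'\in(1,p\wedge2)$ and a nonnegative $\bar\eta\in L^q(dt\,\mu_\delta)$ such that
\[
|F(t,x,y,z)|\le\bar\eta(t,x)+|y|^\alpha+|z|^{\alpha'} .
\]

These conditions hold whenever $g$ and $F$ are bounded and continuous. In \cite{BEH} one more condition is imposed, which we do \emph{not} assume:

\smallskip\noindent
\textbf{(A.4)} For some $K,K'$ and all large $N$, whenever $e^{K'|x|},|y|,|y'|,|z|,|z'|\le N$,
\[
(y-y')\cdot\big(F(t,x,y,z)-F(t,x,y',z')\big)\le K\log N\,\big(\tfrac1N+|y-y'|^2\big)+\sqrt{K\log N}\,|y-y'||z-z'| .
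\]

We say that $\cL$ has the \emph{Peano property} if $(\cP^{(g,F)})$ has a Sobolev solution for every $d$ and every $(g,F)$ satisfying (A.0)--(A.3). For an open set $O\subset\R^k$, consider the following properties of the diffusion.

\medskip\noindent
\textbf{(I$_O$)} (Irreducibility.) $P_t(x,A)>0$ for all $t>0$, all $x\in O$ and all Borel sets $A\subset O$ of positive Lebesgue measure.

\smallskip\noindent
\textbf{(C$_O$)} (Compactness.) For every $t>0$, the set $\{P_t(\one_Of):|f|\le1\}$ is relatively compact in $L^1(\mu)$.

\medskip\noindent
We write \textbf{(C)} for (C$_{\R^k}$). It means that $P_t$ is compact from $L^\infty$ to $L^1_{\rm loc}$. It holds if $P_t(x,\cdot)$ has a density for all $t>0$ and a.e.\ $x$, because $P_t$ then maps weak-$*$ convergent sequences to bounded a.e.\ convergent ones. We call $X$ \emph{locally irreducible} if almost every point lies in a ball $O$ satisfying (I$_O$).

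A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$. It is \emph{Osgood} if $\int_0^1ds/\omega(s)=\infty$.

\subsection{The main result}

\begin{theorem}\label{main}
\textup{1)} If \textup{(C)} holds, then $\cL$ has the Peano property.

\smallskip\noindent
\textup{2)} Suppose that some ball $O$ satisfies \textup{(I$_O$)} but not \textup{(C$_O$)}. Let $\omega$ be a modulus which is not Osgood. Then there is a bounded function $F:[0,T]\times\R^k\times\R^2\to\R^2$, Lipschitz in $(t,x)$ uniformly in $y$, and $C^\infty$ for $t<T$, such that
\begin{equation}\label{modulus}
|F(t,x,y)-F(t,x,y')|\le\omega(|y-y'|)\qquad\text{for all }t,x,y,y',
\end{equation}
and such that $(\cP^{(0,F)})$ has no distributional solution on $(T_0,T]$, for any $T_0<T$.

\smallskip\noindent
\textup{3)} If $X$ is locally irreducible, then $\cL$ has the Peano property if and only if \textup{(C)} holds.
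\end{theorem}

The following statement, whose proof is classical, shows that assertion 2) is sharp in two respects.

\begin{proposition}\label{sharp}
Let $\sigma,b\in C_b^\infty$ be arbitrary. Let $g$ and $F=F(t,x,y)$ be bounded and Borel, with $F$ continuous in $y$.

\textup{(i)} If \eqref{modulus} holds with an Osgood modulus, then $(\cP^{(g,F)})$ has a unique Sobolev solution.

\textup{(ii)} If $d=1$, then $(\cP^{(g,F)})$ has a Sobolev solution.
\end{proposition}

\subsection{Examples}

\noindent\textbf{Example 1.} Let $\cL=\frac12(\partial_1^2+a(x_1)^2\partial_2^2)$ on $\R^2$, with $a\in C_b^\infty(\R)$ not identically zero. Then $\cL$ has the Peano property if and only if $a$ vanishes on no interval.

Indeed, if $a$ vanishes on no interval, then given $W^1$ the second coordinate of $X_t^x$ is Gaussian with a.s.\ positive variance. So $X^x_t$ has a density and (C) holds. If $a$ vanishes on an interval, H\"ormander's condition fails on a strip, while the fields $\partial_1$ and $a\partial_2$ connect any two points. By Theorem \ref{geo}, $X$ is irreducible on $\R^2$ and Theorem \ref{main}-2) applies. This covers \eqref{grushin}.

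\medskip\noindent\textbf{Example 2.} Take the operator \eqref{grushin} and $\omega(s)=s(\log\frac1s)^{1+\eps}$ for small $s$. By concavity, $\omega(s)\le N\omega(\frac1N)(s+\frac1N)$. Hence the function $F$ of Theorem \ref{main}-2) satisfies (A.0)--(A.3), and also (A.4) with $(\log N)^{1+\eps}$ in place of $\log N$. Yet the system has no solution.

\medskip\noindent\textbf{Example 3.} Let $F$ be given by Theorem \ref{main}-2) with $\omega(s)=s^\gamma$, $0<\gamma<1$, and extend it to $t\in\R$ by $F(0\vee t\wedge T,x,y)$. Consider the autonomous system of $k+3$ equations for $(u,\vartheta,\xi)$ with nonlinearity $(F(\vartheta,\xi,u),-1,-b(\xi))$ and terminal data $(0,T,x)$. This nonlinearity is bounded and $\gamma$-H\"older. By Lemma \ref{linear} and Gronwall's lemma, any solution has $\vartheta=t$ and $\xi=x$. So there is no solution.

\medskip\noindent\textbf{Example 4.} Let $F=-y\log|y|+G(t,x,y,z)$, where $G$ is any bounded continuous function, and let $g\in L^p(\mu_\delta)$. Then (A.0)--(A.3) hold, although (A.4) fails in general. A Sobolev solution exists under (C), in particular for every $\cL$ satisfying H\"ormander's condition almost everywhere.

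\medskip\noindent\textbf{Example 5.} Irreducibility cannot simply be dropped from assertion 2). For $\cL=0$, condition (C) fails, but the system is a family of ordinary differential equations, which is solved by Peano's theorem and a measurable selection. We do not attempt to classify the diffusions which are not locally irreducible.

\section{Proof of Theorem \ref{main}}

In this section time is reversed: the equation reads $\partial_tu=\cL u+F$ and the data are given at $t=0$. We begin with linear estimates, from which we deduce assertion 1). We then prepare two tools, construct the function $F$ of assertion 2), and show that it admits no solution.

\subsection{Estimates for the linear equation}

\begin{lemma}\label{linear}
\textup{(a)} For $\delta\ge0$ there is $\kappa=\kappa(\delta)\ge0$ such that, for $1\le p<\infty$, $(P_t)$ is a strongly continuous semigroup on $L^p(\mu_\delta)$ with norm at most $e^{\kappa t}$.

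\smallskip\noindent
\textup{(b)} Let $\delta>0$, $g\in L^1(\mu_\delta)$ and $h\in L^1(dt\,\mu_\delta)$. The only distributional solution of $\partial_tv=\cL v+h$, $v(0)=g$, is
\begin{equation}\label{duhamel}
v(t)=P_tg+\int_0^tP_{t-s}h(s)\,ds .
\end{equation}
\textup{(c)} Let $g,h$ be bounded, $\delta>0$, $K\ge0$, $\varpi(t,x)=e^{-(\delta+Kt)\jx}$ and $\Phi\in C^2(\R^d)$. Then $\sigma^*\nabla v\in L^2(dt\,\mu_\delta)$ and
\begin{multline}\label{energy}
\int\Phi(v(t))\varpi(t)\,dx+\frac12\int_0^t\!\!\int D^2\Phi(v)[\sigma^*\nabla v]\,\varpi\,dx\,ds\\
=\int\Phi(g)\varpi(0)\,dx+\int_0^t\!\!\int\Big[D\Phi(v)\cdot h\;\varpi+\Phi(v)\big(\cL^*\varpi-K\jx\varpi\big)\Big]dx\,ds .
\end{multline}
Here $D^2\Phi[z]=\sum_{j\le r}D^2\Phi(z^j,z^j)$, where $z^j\in\R^d$ are the columns of $z$, and $|\cL^*\varpi|\le C\varpi$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and $\varpi_0=e^{-\delta\jx}$. The operator $f\mapsto\varpi_0^{-1}\cL^*(\varpi_0f)$ is a diffusion generator plus a potential, with coefficients in $C_b^\infty$. Let $P_t^\dagger$ be its Feynman--Kac semigroup. Both $P_t$ and $P_t^\dagger$ preserve $C_b^\infty$, by the differentiability of stochastic flows \cite{Ku}. Differentiating $s\mapsto\int P_sf\,P^\dagger_{t-s}f'\,d\mu_\delta$ shows that they are adjoint. If $\kappa$ bounds the potential, then $P_t^\dagger1\le e^{\kappa t}$, that is, $\mu_\delta P_t\le e^{\kappa t}\mu_\delta$. Since $\kappa$ stays bounded as $\delta\to0$, this holds for $\delta=0$ too. Jensen's inequality and the density of $C_c^\infty$ give (a).

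Formula \eqref{duhamel} gives a solution for smooth data, hence for all data by density. Let $v\in L^1(dt\,\mu_\delta)$ be a solution on $[0,t')$ with zero data, and let $f\in C_c^\infty((0,t')\times\R^k)$. The function $\varphi(t)=\varpi_0\int_t^{t'}P^\dagger_{s-t}(f(s)/\varpi_0)\,ds$ solves $-\partial_t\varphi-\cL^*\varphi=f$ and vanishes near $t'$. It is $O(\varpi_0)$ together with its derivatives. After a cut-off in $x$ it is an admissible test function, and we get $\iint vf=0$. This proves (b).

For smooth data, \eqref{energy} follows by integrating the identity
$\partial_t\Phi(v)=\cL\Phi(v)-\frac12D^2\Phi(v)[\sigma^*\nabla v]+D\Phi(v)\cdot h$ against $\varpi$. With $\Phi(y)=|y|^2$ and $K=0$, it shows that $(v,\sigma^*\nabla v)$ depends continuously on $(g,h)$ in the $L^2$ norms. We conclude by approximating $g$ and $h$ by uniformly bounded smooth functions.
\end{proof}

By (a), $P_t$ acts on classes of a.e.\ equal functions. Pointwise relations below are understood a.e., and solutions are identified with the continuous curves given by \eqref{duhamel}. We shall use two standard consequences of \eqref{duhamel}.

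\smallskip
$\bullet$ Let $c$ be bounded and Borel. By the Feynman--Kac formula, the solution of $\partial_tv=\cL v+cv+h$ is nonnegative if $g,h\ge0$. If $c\le0$, it satisfies
\begin{equation}\label{maxp}
|v(t)|\le P_t|g|+\int_0^tP_{t-s}|h(s)|\,ds .
\end{equation}

$\bullet$ If $g$ and $F$ are bounded and $F$ is Lipschitz in $(y,z)$, there is a unique solution. Indeed, for large $\lambda$, \eqref{energy} with $\Phi=|y|^2$ shows that $h\mapsto F(\cdot,\cdot,v,\sigma^*\nabla v)$ is a contraction for the norm of $L^2(e^{-\lambda t}dt\,\mu_\delta)$.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main}-1)]
\emph{Step 1. Approximation.} We proceed as in \cite{BEH}. Put $g_n=g\one_{\{|g|\le n\}}$. To define $F_n$, mollify $F$ in $(y,z)$ at a scale $\eps_n\le1/n$. Then multiply by a smooth cut-off of $(y,z)$ at radius $n$, and by the indicator of $\{\eta+f^0+\bar\eta+|x|\le n\}$. The function $F_n$ is bounded and Lipschitz in $(y,z)$. All the quantities in (A.2) and (A.3) are bounded on its support. So, for $\eps_n$ small enough, $F_n$ satisfies these conditions with $\eta+1$ and $\bar\eta+1$. Moreover, for a.e.\ $(t,x)$, $F_n\to F$ locally uniformly in $(y,z)$. Let $v^n$ be the solution with data $(g_n,F_n)$, and put $h_n=F_n(\cdot,\cdot,v^n,\sigma^*\nabla v^n)$.

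\smallskip
\emph{Step 2. A priori bounds.} Let $m(y)=(1+|y|^2)^{1/2}$, $\Phi=m^p$ and $c_p=1\wedge(p-1)$. Then $D^2\Phi[z]\ge pc_pm^{p-2}|z|^2$. By (A.2) and Young's inequality,
\[
D\Phi\cdot F_n\le\tfrac{pc_p}4m^{p-2}|z|^2+K\jx\Phi+C\big(\Phi+\eta^{(p/2)\vee1}+(f^0)^p\big),\qquad K=pM(1+1/c_p).
\]
We use \eqref{energy} with this $K$, and put $\delta'=\delta+KT$. Gronwall's lemma bounds $\sup_t\int m(v^n(t))^pd\mu_{\delta'}$ and $\iint m(v^n)^{p-2}|\sigma^*\nabla v^n|^2d\mu_{\delta'}dt$, uniformly in $n$. Since $|z|^{p\wedge2}\le m^{p-2}|z|^2+m^p$, the sequence $\sigma^*\nabla v^n$ is bounded in $L^{p\wedge2}(dt\,\mu_{\delta'})$. By (A.3), $h_n$ is bounded in $L^\beta(dt\,\mu_{\delta'})$, where
\[
\beta=q\wedge\frac p\alpha\wedge\frac{p\wedge2}{\alpha'}\in(1,p\wedge2).
\]
Along a subsequence, $h_n$ converges weakly to some $h$. Let $v\in C([0,T];L^\beta(\mu_{\delta'}))$ be given by \eqref{duhamel}. Then $v^n(t)\to v(t)$ weakly for each $t$.

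\smallskip
\emph{Step 3. Strong convergence.} By (C) and truncation, $P_\eps$ maps bounded subsets of $L^p(\mu_{\delta'})$ to relatively compact subsets of $L^1(\mu_{\delta'})$. For $0<\eps<t$,
\[
\|v^n(t)-P_\eps v^n(t-\eps)\|_{L^1(\mu_{\delta'})}\le C\eps^{1-1/\beta}.
\]
Hence $v^n(t)\to v(t)$ in $L^1(\mu_{\delta'})$ for each $t$, and $v^n\to v$ in $L^1(dt\,\mu_{\delta'})$.

For the gradients we use a bounded test function, as in \cite{BoM}. Apply \eqref{energy} to $w=v^n-v^{n'}$, with $\Phi=m-1$, $K=0$ and the weight $\mu_{\delta'}$:
\[
\frac12\iint\frac{|\sigma^*\nabla w|^2}{m(w)^3}\,d\mu_{\delta'}dt\le\int|g_n-g_{n'}|\,d\mu_{\delta'}+\iint\big[(1\wedge|w|)|h_n-h_{n'}|+C|w|\big]d\mu_{\delta'}dt .
\]
The right-hand side tends to $0$ as $n,n'\to\infty$. So $\sigma^*\nabla v^n$ is Cauchy in measure. By Step 2 it converges in $L^\beta(dt\,\mu_{\delta'})$, and its limit is $\sigma^*\nabla v$. Along a further subsequence, $h_n\to F(\cdot,\cdot,v,\sigma^*\nabla v)$ a.e. This identifies $h$, and $v$ is a Sobolev solution.
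\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $F_n$ be the mollification of $F$ in $y$ at scale $1/n$, and let $v^n$ be the corresponding solution. By \eqref{duhamel}, $\Delta(t)=\|v^n(t)-v^{n'}(t)\|_\infty$ satisfies
$\Delta(t)\le T\omega(1/n)+T\omega(1/n')+\int_0^t\omega(\Delta(s))ds$.
Bihari's inequality shows that $v^n$ converges uniformly, and it gives uniqueness in the same way.

(ii) As in \cite{LS}, the Lipschitz functions $F_n(t,x,y)=\sup_{y'}(F(t,x,y')-n|y-y'|)$ decrease to $F$, locally uniformly in $y$. By comparison the solutions $v^n$ decrease, and we pass to the limit in \eqref{duhamel} by dominated convergence.

In both cases the limit is a Sobolev solution by Lemma \ref{linear}(c).
\end{proof}

\subsection{Oscillating functions and averaging}

From now on $O$ is a ball which satisfies (I$_O$) but not (C$_O$). Let $\nu$ be the normalized Lebesgue measure on $O$. The notations $\|\cdot\|_p$ and $(\cdot,\cdot)$ refer to $L^p(\nu)$ and $L^2(\nu)$. Let $\varsigma$ be the exit time of $X^x$ from $O$, and put
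\[
Q_tf(x)=\E\big[f(X_t^x)\one_{\{t<\varsigma\}}\big],\qquad\pi_t(x)=P(\varsigma\le t),\qquad x\in O .
\]
By Lemma \ref{linear}(a) with $\delta=0$, $(Q_t)$ is a strongly continuous semigroup on $L^p(\nu)$, of norm at most $2$ for small $t$. Its adjoint $(Q_t^\dagger)$ on $L^2(\nu)$ is strongly continuous as well. For $f$ bounded on $\R^k$,
\begin{equation}\label{kill}
|P_tf-Q_tf|\le\|f\|_\infty\,\pi_t\quad\text{on }O,\qquad\text{and}\qquad\|\pi_t\|_2\downarrow0\quad\text{as }t\downarrow0 .
\end{equation}

Fix a countable set $\mathcal D\subset C_c^\infty(O)$ which is dense in $L^2(\nu)$. Fix also a sequence $(e_n)_{n\ge1}$ in $\mathcal D\cup\{0\}$ such that $\|e_n\|_\infty\le n$, $e_n=0$ for even $n$, and each element of $\mathcal D$ occurs infinitely often.

The failure of compactness is used only in the next proposition. Its proof is a subsequence argument of Kadec--Pe\l czy\'nski type \cite{KP}.

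\begin{proposition}\label{kicks}
There exist $t_*\in(0,T\wedge1]$, $c_0,C_0>0$ and functions $s_m\in C_c^\infty(O)$, $m\ge1$, with $|s_m|\le1$, such that the following holds. For $t\le t_*$, $Q_t$ has norm at most $2$ on each $L^p(\nu)$. For $t\le t_*$ and every finite sum $S=\sum_m\gamma_ms_m$, with $|\gamma|=(\sum\gamma_m^2)^{1/2}$,
\begin{gather}
\|Q_tS\|_4\le C_0|\gamma|,\qquad\|Q_tS\|_1\ge5c_0|\gamma|,\label{khin}\\
|(Q_tS,e_n)|\le2^{-n}|\gamma|\quad\text{if }\gamma_m=0\text{ for all }m\le n.\label{weak}
\end{gather}
\end{proposition}

\begin{proof}
There are $t_0,c>0$ and a sequence of functions, bounded by $1$ and vanishing off $O$, whose images under $P_{t_0}$ are at mutual distance at least $4c$ in $L^1(\mu)$. Pass to a weakly convergent subsequence, take half the differences of consecutive terms, and approximate in $L^2$. We get $f_j\in C_c^\infty(O)$ with $|f_j|\le1$, $f_j\to0$ weakly in $L^2(\nu)$, and $\|P_{t_0}f_j\|_{L^1(\mu)}\ge c$. By the semigroup property, $\|P_tf_j\|_{L^1(\mu)}\ge ce^{-\kappa t_0}$ for all $t\le t_0$.

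Now $|P_tf_j-Q_tf_j|\le\pi_t$ on $O$, and $|P_tf_j|\le P_t\one_O$ off $O$. Both bounds tend to $0$ in $L^1(\mu)$, on $O$ and off $O$ respectively, as $t\to0$. We can therefore fix a small $t_*$ such that $\|Q_{t_*}f_j\|_2\ge c'>0$ for all $j$.

Each set $\{Q_t^\dagger e_n:t\le t_*\}$ is compact in $L^2(\nu)$. By weak convergence, we can choose $s_m$ inductively among the $f_j$ so that, for all $i,i',i'',n<m$,
\[
|(s_m,s_is_{i'}s_{i''})|\le\frac{2^{-m}}{m^3},\qquad
|(Q_{t_*}s_m,Q_{t_*}s_i)|\le\frac{c'^22^{-m}}{4m},\qquad
\sup_{t\le t_*}|(Q_ts_m,e_n)|\le2^{-m}.
\]
The third condition gives \eqref{weak}. Let $|\gamma|=1$ and $S_m=\sum_{i\le m}\gamma_is_i$. Expanding the fourth power and using the first condition, we find
\[
1+\|S_m\|_4^4\le\big(1+\|S_{m-1}\|_4^4\big)\big(1+4\cdot2^{-m}+11\gamma_m^2\big).
\]
Thus $\|S\|_4^4\le e^{15}$, which gives the upper bound in \eqref{khin}. The second condition gives $\|Q_{t_*}S\|_2^2\ge c'^2/2$. Since $\|f\|_2^2\le\|f\|_1^{2/3}\|f\|_4^{4/3}$, the norm $\|Q_{t_*}S\|_1$ is bounded below. Finally $\|Q_{t_*}S\|_1\le2\|Q_tS\|_1$ for $t\le t_*$.
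\end{proof}

Irreducibility is used only in the next proposition. The important point is that $\rho$, $U$ and $\zeta$ do not depend on $f$.

\begin{proposition}\label{average}
Let $\tau,\eps\in(0,1]$. There exist $\rho\in C_c^\infty((0,\tau)\times O)$, $\zeta\in C_c^\infty((\tau,2\tau)\times O)$, and a function $U\le0$ in $C_b^\infty(\R\times\R^k)$ vanishing for $t$ outside a compact subset of $(0,\tau)$, with the following property. For every Borel function $f$ with $|f|\le1$, the solution of
\[
\partial_tw=\cL w+Uw+\rho f,\qquad w(0)=0,
\]
satisfies
\[
\frac1\tau\int_\tau^{2\tau}\!\!\int_O1\wedge|\zeta w-\bar f|\;d\nu\,dt\le\eps,\qquad\text{where }\ \bar f=\frac1\tau\int_0^\tau\!\!\int_Of\,d\nu\,dt .
\]
\end{proposition}

\begin{proof}
We collect the mean of $f$ near one point $y_0$, erase $w$ elsewhere, and let what remains spread out. It suffices to obtain the bound $9\eps$. Let $\bar\nu=\tau^{-1}dt\otimes\nu$ on $(0,\tau)\times O$.

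\smallskip
\emph{Step 1. Choice of $y_0$.} Let $q_t(x,y)$ be a jointly measurable density of the absolutely continuous part of $P_t(x,dy)$. By (I$_O$), $q_t(x,\cdot)>0$ a.e.\ on $O$ for each $x\in O$. By Lebesgue's differentiation theorem for measures and Fubini's theorem, there is $y_0\in O$ such that, for $\bar\nu$-a.e.\ $(t,x)$:

(a) $q_t(y_0,x)>0$, and $y_0$ is a Lebesgue point of $y\mapsto q_t(y,x)\wedge1$;

(b) $0<q_t(x,y_0)<\infty$, and the total variation of $P_t(x,dy)-q_t(x,y_0)dy$ on the ball $B(y_0,1/j)$ is $o(j^{-k})$.

\noindent Let $m_j$ be a smooth probability density supported in $B(y_0,1/j)$, with $m_j\le Cj^k$.

\smallskip
\emph{Step 2. Collecting.} The measure $\int m_j(y)P_t(y,\cdot)dy$ has a density $h_j(t,\cdot)$, which is bounded by Lemma \ref{linear}(a). We have $h_j(t,x)\ge\int m_j(y)q_t(y,x)dy$. By (a), $\liminf_jh_j>0$ $\bar\nu$-a.e. So there is $R$ such that $\bar\nu(h_j\le1/R)\le\eps$ for all large $j$. Approximating $(\tau|O|)^{-1}\min(R,1/h_j(\tau-t,x))$ in $L^1$, we find $\rho_j\in C_c^\infty((0,\tau)\times O)$ with
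\[
0\le\rho_j\le\frac R{\tau|O|},\qquad\int\big|\tau|O|\rho_j(t,x)h_j(\tau-t,x)-1\big|\,d\bar\nu\le2\eps .
\]
Put $w_j=\int_0^\tau P_{\tau-t}(\rho_jf)(t)\,dt$. Since $\int m_jw_j\,dy=\iint\rho_j(t,x)f(t,x)h_j(\tau-t,x)\,dx\,dt$, we get
\begin{equation}\label{collect}
|w_j|\le R':=R/|O|,\qquad\Big|\int m_jw_j\,dy-\bar f\Big|\le2\eps .
\end{equation}
Note that $R'$ does not depend on $j$.

\smallskip
\emph{Step 3. Spreading.} By (b) and \eqref{collect},
\[
\Big|P_t(m_jw_j)(x)-q_t(x,y_0)\int m_jw_j\,dy\Big|\le R'r_j(t,x),
\]
where $r_j$ does not depend on $f$ and $r_j\to0$ $\bar\nu$-a.e. Choose $\zeta_0\in C_c^\infty((0,\tau)\times O)$ such that $|\zeta_0(t,x)q_t(x,y_0)-1|\le\eps$ outside a set of $\bar\nu$-measure $\eps$. Then fix $j$ so large that Step 2 applies and $R'|\zeta_0|r_j\le\eps$ outside a set of $\bar\nu$-measure $\eps$. Put $\rho=\rho_j$. Outside a set of $\bar\nu$-measure $2\eps$, we have
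\begin{equation}\label{spread}
|\zeta_0P_t(m_jw_j)-\bar f|\le6\eps .
\end{equation}

\emph{Step 4. Erasing.} It remains to perform the multiplication by $m_j$. For $\lambda>0$, put $N_\lambda=\|m_j\|_\infty+\lambda$ and $\ell=\log((m_j+\lambda)/N_\lambda)$. Then $\ell\le0$ and $\ell\in C_b^\infty$. Let $\iota>0$ be so small that $\rho$ vanishes for $t\ge\tau-\iota$. Put $U(t,x)=\vartheta(t)\ell(x)$, where $\vartheta$ is a smooth probability density supported in $(\tau-\iota,\tau)$. Then $|w(\tau-\iota)|\le R'$, $w_j=P_\iota w(\tau-\iota)$, and
\[
w(\tau,x)=\E\Big[\exp\Big(\int_0^\iota\vartheta(\tau-s)\ell(X_s^x)\,ds\Big)\,w(\tau-\iota,X^x_\iota)\Big].
\]
Since $\E\sup_{s\le\iota}|X^x_s-x|\le C\sqrt\iota$, this gives $|w(\tau)-e^\ell w_j|\le CR'\|\nabla\ell\|_\infty\sqrt\iota$. Choosing first $\lambda$ and then $\iota$ small, we obtain
\[
\|\zeta_0\|_\infty\,\|N_\lambda w(\tau)-m_jw_j\|_\infty\le\eps
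\]
for all $f$. Set $\zeta(\tau+t,x)=N_\lambda\zeta_0(t,x)$. As $w(\tau+t)=P_tw(\tau)$, \eqref{spread} shows that $|\zeta w-\bar f|\le7\eps$ outside a set of normalized measure $2\eps$.
\end{proof}

\subsection{Construction of the nonlinearity}

We may assume that $\omega$ is smooth on $(0,\infty)$ and that $\omega(s)\le\sqrt s$. Indeed, put $\omega_1(s)=\min(\omega(s),\sqrt s)$, and average $\omega_1(\theta s)$ against a smooth probability density in $\theta\in[\frac12,1]$. The result is a modulus between $\omega_1/2$ and $\omega_1$, so it is not Osgood. Note that $\omega(s)/s\to\infty$ as $s\to0$.

Here is the plan. Time is cut into blocks $[t_{n+1},t_n]$ accumulating at $0$, and each block has three phases. In the first, $u^1$ is amplified. In the second, the component $u^2$ measures whether the normalized $u^1$ is large and yet has a small scalar product with $e_n$. In the third, $u^1$ is rotated towards $s_n$ if it has failed this test. If the test is failed often, $u^1$ consists of the oscillating functions $s_m$, and then it passes the test. If the test is almost always passed, the normalized $u^1$ has a strong limit at time $0$, and no fixed function can pass all the tests.

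Let $\chi$ be smooth and odd, with $0\le\chi'\le1$, $\chi(y)=y$ for $|y|\le1$, and $\chi$ constant on $[2,\infty)$. Put $\chi_B(y)=B\chi(y/B)$, so that $|\chi_B|\le2B$. Let $B_n=2^n$. The parameters are chosen in the following order.

\medskip\noindent\textbf{The tests.} With $c_1=c_0/C_0^2$, put
\[
\psi(y)=\sqrt{y^2+c_0^2}-c_0-c_1y^2,\qquad\phi_n(x,y)=\psi(y)-e_n(x)y .
\]
Then
\begin{equation}\label{psi}
|y|-c_0-c_1y^2\le\psi(y)\le|y|-c_1y^2 .
\end{equation}
Let $\Lambda_n=1+\sup\{|\phi_n(x,y)|:x\in\R^k,\ |y|\le6B_n\}$.

\medskip\noindent\textbf{The responses.} Let $\Theta_n:\R\to[0,\pi/2)$ be smooth and nonincreasing, with
\[
\cos\Theta_n=4^{-n}\ \text{ on }(-\infty,c_0],\qquad\Theta_n=0\ \text{ on }[2c_0,\infty).
\]
Define the smooth bounded functions
\[
A_n=-\log\cos\Theta_n\ge0,\qquad D_n=\frac{A_n}{1-e^{-A_n}}\,\sin\Theta_n,
\]
the quotient being $1$ where $A_n=0$. Put $\bar B_n=3B_n+\|D_n\|_\infty$, and choose $H_n$ such that
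\begin{equation}\label{H}
\bar B_n|A_n(I)-A_n(I')|+|D_n(I)-D_n(I')|\le H_n\,(1\wedge|I-I'|)\qquad\text{for all }I,I'.
\end{equation}

\noindent\textbf{The times.} By \eqref{kill}, we can choose $t_1\le t_*$, $0<t_{n+1}\le t_n/2$ and $\eps_n\in(0,1]$ such that
\begin{equation}\label{times}
(H_n+\bar B_n+\bar B_{n+1})\|\pi_{t_n}\|_2\le4^{-n},\qquad4H_n(2\Lambda_n\eps_n)^{1/2}\le4^{-n}.
\end{equation}
Split $[t_{n+1},t_n]$ into three consecutive intervals $J_n^1,J_n^2,J_n^3$ of equal length $\tau_n$. Fix a smooth probability density on $(0,1)$, with compact support and bounded by $2$. Let $\lambda_n^i$ be its rescaling to a probability density on $J_n^i$, so that $\lambda^i_n\le2/\tau_n$.

\medskip\noindent\textbf{The second and third phases.} Let $\rho_n,U_n,\zeta_n$ be given by Proposition \ref{average} for $(\tau_n,\eps_n)$, translated in time so that $[0,2\tau_n]$ becomes $J_n^2\cup J_n^3$. Put
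\[
\eps_n'=\frac{\eps_n}{1+\|\zeta_n\|_\infty},\qquad R_n=1+\tau_n\Lambda_n\|\rho_n\|_\infty+\bar B_n .
\]
For $y=(y^1,y^2)$, write $\bar y^i=\chi_{R_n}(y^i)$ and define $G_n=(G_n^1,G_n^2)$ by
\begin{align*}
G_n^1(t,x,y)&=\lambda_n^3(t)\Big[-A_n\big(\zeta_n(t,x)\bar y^2\big)\,\bar y^1+D_n\big(\zeta_n(t,x)\bar y^2\big)\,P_ts_n(x)\Big],\\
G_n^2(t,x,y)&=U_n(t,x)\,\bar y^2+\rho_n(t,x)\,\phi_n\big(x,\chi_{3B_n}(y^1)\big).
\end{align*}
The component $G_n^2$ acts only during $J_n^2$, and $G_n^1$ only during $J_n^3$. Let $K_n$ bound both $|G_n|$ and the Lipschitz constant of $G_n$ in $(t,x,y)$.

\medskip\noindent\textbf{The amplitudes.} Since $\omega$ is not Osgood, we can choose inductively $a_1>a_2>\dots>0$ so small that $4B_na_n\le1$ and
\begin{equation}\label{amp}
2K_na_n\le\omega(2a_n),\qquad\int_0^{4B_na_n}\frac{ds}{\omega(s)}\le\frac{\tau_n^2}2,\qquad\sum_{m>n}(2B_m+K_m)a_m\le\eps_n'a_n .
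\end{equation}
Define a smooth nondecreasing function $a(t)$ on $(0,t_1]$ as follows. It equals $a_n$ on $J_n^2\cup J_n^3$. On $J_n^1$, the function $\bar a=4B_na$ solves
\[
\bar a'=k_n\lambda_n^1(t)\,\omega(\bar a),\qquad\bar a(t_{n+1})=4B_na_{n+1},\qquad\text{where }\ k_n=\int_{4B_na_{n+1}}^{4B_na_n}\frac{ds}{\omega(s)} .
\]
Thus $a$ goes from $a_{n+1}$ to $a_n$ on $J_n^1$. By \eqref{amp}, $k_n\lambda_n^1\le1$, so $\bar a'\le\omega(\bar a)$.

\medskip
Finally we set $F=0$ for $t=0$ and for $t\ge t_1$, and
\begin{equation}\label{F}
F(t,x,y)=
\begin{cases}
\big(a'(t)\,\chi_{B_n}(y^1/a(t)),\,0\big),&t\in J_n^1,\\[2pt]
a_n\,G_n(t,x,y/a_n),&t\in J_n^2\cup J_n^3 .
\end{cases}
\end{equation}

\begin{lemma}\label{regular}
The function $F$ is bounded, $C^\infty$ for $t>0$, Lipschitz in $(t,x)$ uniformly in $y$, and satisfies \eqref{modulus}.
\end{lemma}

\begin{proof}
Each piece is smooth and vanishes near the ends of its time interval. On the $n$-th block, $|F|\le\omega(4B_na_n)\le1$, and this bound tends to $0$ by \eqref{amp}.

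By concavity, a function with Lipschitz constant $L$ and oscillation at most $Ls_0$ has modulus $\omega$ as soon as $Ls_0\le\omega(s_0)$. We apply this with $(L,s_0)=(K_n,2a_n)$ on $J_n^2\cup J_n^3$, and with $(L,s_0)=(a'/a,\bar a)$ on $J_n^1$. This proves \eqref{modulus}.

On $J_n^2\cup J_n^3$, the Lipschitz constant in $(t,x)$ is at most $K_na_n\le1$. On $J_n^1$ we have $F^1=\frac14\bar a'\chi(4y^1/\bar a)$, so $|\partial_tF^1|\le C(|\bar a''|+\bar a'^2/\bar a)$. This is bounded uniformly in $n$, because $\omega\omega'(s)\le\omega(s)^2/s\le1$ and $|k_n(\lambda^1_n)'|\le C$ by \eqref{amp}.
\end{proof}

\subsection{Non-existence}

Suppose that $u=(u^1,u^2)$ is a distributional solution of $\partial_tu=\cL u+F(t,x,u)$, $u(0)=0$, on some interval $[0,t')$. We consider only indices $n$ with $t_n<t'$. Put
\[
v(t)=\frac{u^1(t)}{a(t)},\qquad v_n=v(t_n),\qquad
I_n=\frac1{\tau_n}\int_{J_n^2}\int_O\phi_n(x,v(t,x))\,\nu(dx)\,dt,\qquad\theta_n=\Theta_n(I_n).
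\]
The next lemma describes the effect of one block.

\begin{lemma}\label{block}
Let $t\in J_n^2$. Then:

\textup{(i)} $|v(t)|\le3B_n$ and $|v_n|\le\bar B_n$ on $\R^k$.

\textup{(ii)} For every bounded $f$ on $O$, we have on $O$
\[
|v(t)-Q_{t-t_{n+1}}f|\le Q_{t-t_{n+1}}\big(|v_{n+1}-f|+f^2/B_n\big)+\bar B_{n+1}\pi_{t_n}.
\]

\textup{(iii)} $\big\|v_n-\cos\theta_n\,Q_{t_n-t}v(t)-\sin\theta_n\,Q_{t_n}s_n\big\|_2\le3\cdot4^{-n}$.
\end{lemma}

\begin{proof}
The integral of $\|F(t,\cdot,\cdot)\|_\infty$ over the $m$-th block is at most $(2B_m+K_m)a_m$. By \eqref{duhamel} and \eqref{amp}, $|u(t_{n+1})|\le\eps_n'a_n$. During $J_n^1$, the sup norm of $u^1$ grows by at most $2B_na_n$, and that of $u^2$ does not grow. During $J_n^2$ we have $F^1=0$. Hence $|v|\le3B_n$ on $J_n^2$, and $w:=u^2/a_n$ is bounded by $\eps'_n$ at the start of $J_n^2$.

Starting from the actual values of $w$ and $v$, consider the linear equations
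\begin{align}
\partial_tw&=\cL w+U_nw+\rho_n\phi_n(x,v)&&\text{on }J_n^2\cup J_n^3,\label{eqw}\\
\partial_tv&=\cL v+\lambda_n^3\big[-A_n(\zeta_nw)v+D_n(\zeta_nw)P_ts_n\big]&&\text{on }J_n^3.\label{eqv}
\end{align}
By \eqref{maxp}, their solutions are bounded by $R_n$ and $\bar B_n$ respectively. So the truncations in $G_n$ do not affect them. Since $G_n$ is Lipschitz, uniqueness shows that they are the actual $w$ and $v$. This proves (i).

On $J_n^1$, $v$ solves $\partial_tv=\cL v-(a'/a)\,k(v)$, where $k(y)=y-\chi_{B_n}(y)$. The function $k$ is nondecreasing and $1$-Lipschitz, and it vanishes on $[-B_n,B_n]$. Let
\[
v^+(t)=P_{t-t_{n+1}}\big(v_{n+1}\vee(-B_n)\big).
\]
Then $v^+\ge-B_n$, so $k(v^+)\ge0$. The difference $z=v^+-v$ starts nonnegative and solves $\partial_tz=\cL z+cz+(a'/a)k(v^+)$ with $c$ bounded. Hence $v\le v^+$ on $J_n^1$. This persists on $J_n^2$, where both functions solve the homogeneous equation. On $O$,
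\[
v_{n+1}\vee(-B_n)\le f+|v_{n+1}-f|+(|f|-B_n)^+\le f+|v_{n+1}-f|+f^2/B_n .
\]
Together with \eqref{kill} and (i), this gives the upper bound for $v(t)-Q_{t-t_{n+1}}f$ in (ii). The lower bound is symmetric.

We turn to (iii). Apply Proposition \ref{average} to \eqref{eqw} with $f=\phi_n(x,v)/\Lambda_n$. By \eqref{maxp}, the initial value of $w$ contributes at most $\eps_n$ to $|\zeta_nw|$. Therefore $E:=1\wedge|\zeta_nw-I_n|$ satisfies
\begin{equation}\label{E}
\frac1{\tau_n}\int_{J_n^3}\int_OE\,d\nu\,ds\le2\Lambda_n\eps_n .
\end{equation}
Let $\tilde v$ solve \eqref{eqv}, from the same initial value, with the constant $I_n$ in place of $\zeta_nw$. By the definition of $A_n$ and $D_n$, we have exactly
\[
\tilde v(t_n)=\cos\theta_n\,P_{t_n-t}v(t)+\sin\theta_n\,P_{t_n}s_n .
\]
By \eqref{maxp}, \eqref{H} and \eqref{kill}, on $O$,
\[
|v_n-\tilde v(t_n)|\le H_n\int_{J_n^3}\lambda_n^3(s)\,P_{t_n-s}E(s)\,ds\le H_n\int_{J_n^3}\lambda_n^3(s)\,Q_{t_n-s}E(s)\,ds+H_n\pi_{t_n}.
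\]
By \eqref{E}, the first term on the right has $L^2(\nu)$ norm at most $4H_n(2\Lambda_n\eps_n)^{1/2}$. Replacing $P$ by $Q$ in $\tilde v(t_n)$ costs at most $(3B_n+1)\pi_{t_n}$. Now \eqref{times} gives (iii).
\end{proof}

We next iterate this lemma. For $j\le N$, put
\[
\Gamma_{j,N}=\prod_{j\le m<N}\cos\theta_m,\qquad S_{j,N}=\sum_{j\le m<N}\Gamma_{j,m}\sin\theta_m\,s_m .
\]
By telescoping, the coefficient vector $\gamma$ of $S_{j,N}$ satisfies
\begin{equation}\label{pyth}
|\gamma|^2=1-\Gamma_{j,N}^2 .
\end{equation}
Below, $C$ denotes constants which do not depend on $n$, $N$, $t$ or $f$.

\begin{lemma}\label{iterate}
Let $N>n$, $t\in J_n^2$ and $p\in\{1,2\}$, and let $f$ be bounded on $O$. Then
\[
\big\|v(t)-\Gamma_{n+1,N}Q_{t-t_N}f-Q_tS_{n+1,N}\big\|_p\le2\Gamma_{n+1,N}\|v_N-f\|_p+C2^{-n}\big(1+\|f\|_{2p}^2\big).
\]
\end{lemma}

\begin{proof}
Put $\ell_j=\Gamma_{j,N}Q_{t_j-t_N}f+Q_{t_j}S_{j,N}$. Then $\ell_N=f$ and
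\[
\ell_j=\cos\theta_j\,Q_{t_j-t_{j+1}}\ell_{j+1}+\sin\theta_j\,Q_{t_j}s_j .
\]
By \eqref{khin}, $\|\ell_j\|_{2p}\le2\|f\|_{2p}+C_0$. Lemma \ref{block}(ii), (iii) and \eqref{times} give
\[
|v_j-\ell_j|\le\cos\theta_j\,Q_{t_j-t_{j+1}}\big(|v_{j+1}-\ell_{j+1}|+\ell_{j+1}^2/B_j\big)+z_j,\qquad\|z_j\|_2\le C4^{-j}.
\]
We iterate this pointwise inequality from $j=n+1$ to $j=N-1$, and use Lemma \ref{block}(ii) once more:
\[
|v(t)-Q_{t-t_{n+1}}\ell_{n+1}|\le\Gamma_{n+1,N}Q_{t-t_N}|v_N-f|+\sum_{j=n}^{N-1}\frac{Q_{t-t_{j+1}}\ell_{j+1}^2}{B_j}+\sum_{j=n+1}^{N-1}Q_{t-t_j}z_j+\bar B_{n+1}\pi_{t_n}.
\]
It remains to take $L^p(\nu)$ norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-2)]
By Lemma \ref{regular}, we only have to derive a contradiction from the existence of $u$. We do so in three steps.

\smallskip
\emph{Step 1. The sequence $(v_N)$, $N$ even, is bounded in $L^2(\nu)$.} If $I_N\le c_0$, then $\cos\theta_N=4^{-N}$, and the bound follows from Lemma \ref{block}(i), (iii). If $I_N>c_0$, then $\int\psi(v(t))d\nu>0$ for some $t\in J_N^2$, because $e_N=0$. By \eqref{psi}, $c_1\|v(t)\|_2^2\le\|v(t)\|_1\le\|v(t)\|_2$. So $\|v(t)\|_2\le1/c_1$, and we conclude again by Lemma \ref{block}(iii).

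\smallskip
\emph{Step 2. The infinite product $\prod_m\cos\theta_m$ is positive.} Suppose that it vanishes. All its factors are positive, so $\Gamma_{n+1,N}\to0$ as $N\to\infty$, for every $n$. Apply Lemma \ref{iterate} with $f=0$, $p=2$ and $N$ even. By Step 1, for each $n$ and all large even $N$,
\[
\sup_{t\in J_n^2}\|v(t)-Q_tS_{n+1,N}\|_2\le C2^{-n}.
\]
Since $|\psi(y)-\psi(y')|\le(1+c_1|y|+c_1|y'|)|y-y'|$ and $\|e_n\|_\infty\le n$, replacing $v(t)$ by $Q_tS_{n+1,N}$ changes $I_n$ by at most $Cn2^{-n}$. By \eqref{psi}, \eqref{khin}, \eqref{weak} and \eqref{pyth},
\[
\int_O\phi_n(x,Q_tS_{n+1,N})\,d\nu\ge5c_0(1-\Gamma_{n+1,N}^2)^{1/2}-c_0-c_1C_0^2-2^{-n}.
\]
Letting $N\to\infty$, we get $I_n\ge3c_0-Cn2^{-n}$. Hence $\theta_n=0$ for all large $n$, and the product does not vanish. This is a contradiction.

\smallskip
\emph{Step 3. Conclusion.} By Step 2, $\Gamma_{n+1,N}\to1$ as $n\to\infty$, uniformly in $N>n$. In particular $\cos\theta_n\to1$, so
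\begin{equation}\label{pass}
I_n>c_0\quad\text{for all large }n .
\end{equation}
Apply Lemma \ref{iterate} with $f=v_N$, $p=1$ and $N$ even. By Step 1, \eqref{khin} and \eqref{pyth}, there is a sequence $\delta_n\to0$ such that
\[
\|v(t)-Q_{t-t_N}v_N\|_1\le\delta_n\qquad\text{for all }t\in J_n^2\text{ and all even }N>n .
\]
Along a subsequence of even $N$, $v_N$ converges weakly in $L^2(\nu)$ to some $v_\infty$. As $Q^\dagger$ is strongly continuous, $Q_{t-t_N}v_N\to Q_tv_\infty$ weakly. The norm $\|\cdot\|_1$ is weakly lower semicontinuous, so $\|v(t)-Q_tv_\infty\|_1\le\delta_n$ for $t\in J_n^2$. Therefore
\[
\sup_{t\in J_n^2}\|v(t)-v_\infty\|_1\longrightarrow0\qquad\text{as }n\to\infty .
\]
Fix $e\in\mathcal D$, and let $n\to\infty$ in \eqref{pass} along the indices with $e_n=e$. Since $\psi(y)\le|y|$ and $e$ is bounded, we obtain
\[
c_0\le\|v_\infty\|_1-(v_\infty,e).
\]
By density, this holds for every $e\in L^2(\nu)$. Taking $e=\lambda v_\infty$ with $\lambda\to\infty$ gives $v_\infty=0$, and then $c_0\le0$. This contradiction proves assertion 2).
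\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-3)]
Let $O_1,O_2,\dots$ be balls which satisfy (I$_{O_i}$) and cover $\R^k$ up to a null set. Put $O^n=O_1\cup\dots\cup O_n$. If (C$_{O_i}$) holds for every $i$, then (C$_{O^n}$) holds for every $n$. For $|f|\le1$ we have
$\|P_tf-P_t(\one_{O^n}f)\|_{L^1(\mu)}\le e^{\kappa t}\mu(\R^k\setminus O^n)\to0$, so (C) holds. Thus, if (C) fails, assertion 2) applies to some $O_i$. The function $F$ obtained there satisfies (A.1)--(A.3), so the Peano property fails. The converse is assertion 1).
\end{proof}

\section{Application to H\"ormander's condition and to Markovian BSDEs}

\subsection{Formulation of the problem}

Let $V_1,\dots,V_r$ be the columns of $\sigma$, viewed as vector fields, and write $\cL=V_0+\frac12\sum_{j=1}^rV_j^2$. Let $\mathcal G$ be the group of diffeomorphisms generated by the flows of $V_1,\dots,V_r$. Its orbits will simply be called \emph{orbits}; they do not depend on the drift. The diffusion is \emph{controllable} if there is only one orbit.

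Let $\mathfrak L(x)$ be the space spanned at $x$ by $V_1,\dots,V_r$ and by all iterated brackets of $V_0,\dots,V_r$ of length at least two. \emph{H\"ormander's condition} holds at $x$ if $\mathfrak L(x)=\R^k$. We use two classical results.

\smallskip
$\bullet$ (Sussmann \cite{Su}.) Each orbit is a connected immersed submanifold. Its tangent space at a point $y$ is spanned by the vectors $(\varphi_*V_j)(y)$, with $\varphi\in\mathcal G$ and $1\le j\le r$.

$\bullet$ (H\"ormander, Malliavin; see \cite[Section 2.3]{Nu}.) If H\"ormander's condition holds at $x$, then $X_t^x$ has a density for every $t>0$.

\subsection{A geometric criterion}

\begin{theorem}\label{geo}
\textup{1)} Every open orbit $O$ satisfies \textup{(I$_O$)}. In particular, if almost every point lies in an open orbit, the Peano property is equivalent to \textup{(C)}.

\smallskip\noindent
\textup{2)} If H\"ormander's condition holds almost everywhere, then $\cL$ has the Peano property.

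\smallskip\noindent
\textup{3)} If H\"ormander's condition fails at every point of a nonempty open subset of an open orbit, then the conclusion of Theorem \ref{main}-2) holds.
\end{theorem}

\begin{proof}
1) We use a finite-dimensional perturbation of the noise, as is usual for the positivity of densities (compare \cite{BAL}). Let $x,y\in O$. We claim that there are balls $B\ni x$, $B'\ni y$ and $\eps_0>0$ such that
\begin{equation}\label{reach}
P_\eps(x',A)>0\quad\text{for all }\eps<\eps_0,\ x'\in B\text{ and }A\subset B'\text{ with }|A|>0 .
\end{equation}
By Sussmann's theorem, there are $\varphi_0,\dots,\varphi_k\in\mathcal G$ and indices $j_i$ such that $\varphi_0(x)=y$ and the vectors $((\varphi_i)_*V_{j_i})(y)$, $1\le i\le k$, form a basis of $\R^k$. For $\xi\in\R^k$, put
\[
\Psi(x',\xi)=(\varphi_ke^{\xi_kV_{j_k}}\varphi_k^{-1})\circ\dots\circ(\varphi_1e^{\xi_1V_{j_1}}\varphi_1^{-1})\circ\varphi_0\,(x').
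\]
Then $\Psi(x,0)=y$ and $\partial_\xi\Psi(x,0)$ is invertible. Moreover $\Psi(x',\xi)$ is the value at time $1$ of the solution of $\dot Z=\sigma(Z)h_\xi(s)$, $Z_0=x'$, for a piecewise constant control $h_\xi$ which is affine in $\xi$.

Let $\Psi_\lambda(x',\xi)$ be the value at time $1$ of the solution of
\[
dZ=\lambda^2b(Z)\,ds+\sigma(Z)\big(\lambda\,dW_s+h_\xi(s)\,ds\big),\qquad Z_0=x'.
\]
It has a version which is smooth in $(\lambda,x',\xi)$ \cite{Ku}, and $\Psi_0=\Psi$. By the inverse function theorem, there are $B$, $B'$ and $\eps_0$ with the following property. For $0<\lambda^2<\eps_0$, with probability at least $\frac12$, the range of $\Psi_\lambda(x',\cdot)$ contains $B'$ for every $x'\in B$.

Smooth maps of $\R^k$ send null sets to null sets. On this event, the set of $\xi$ with $\Psi_\lambda(x',\xi)\in A$ therefore has positive measure. By Fubini's theorem, $P(\Psi_\lambda(x',\xi)\in A)>0$ for some $\xi$. By Girsanov's theorem and scaling, the law of $\Psi_\lambda(x',\xi)$ is equivalent to $P_{\lambda^2}(x',\cdot)$. This proves \eqref{reach}.

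Applying \eqref{reach} also with $y=x$, we find a ball $B_0\subset B$ around $x$ such that $P_\eps(x',B_0)>0$ for all $x'\in B_0$ and all small $\eps$. Given $t>0$, take $\eps=t/N$ with $N$ large. The Chapman--Kolmogorov equation gives $P_{t-\eps}(x,B_0)>0$, and then $P_t(x,A)>0$ for $A\subset B'$ with $|A|>0$. Countably many balls $B'$ cover $O$, so (I$_O$) holds. The second statement follows from Theorem \ref{main}-3).

\smallskip
2) The law $P_t(x,\cdot)$ has a density for a.e.\ $x$. Hence (C) holds, and Theorem \ref{main}-1) applies.

\smallskip
3) Choose $x_0$ in the given open set such that $\dim\mathfrak L(x_0)$ is maximal there. Near $x_0$ this dimension is constant and smaller than $k$. Near $(0,x_0)$ in $\R\times\R^k$, the distribution spanned by $\partial_t+V_0$ and $\mathfrak L$ is involutive, of constant rank at most $k$. By Frobenius' theorem, there is a smooth function $z(t,x)$ near $(0,x_0)$ with
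\[
(\partial_t+V_0)z=0,\qquad V_1z=\dots=V_rz=0,\qquad dz\ne0 .
\]
The first relation shows that $\nabla_xz\ne0$. By It\^o's formula, $z(t,X_t^x)=z(0,x)$ as long as $(t,X_t^x)$ stays in the domain of $z$.

Let $O$ be a small ball centered at $x_0$, and let $O'$ be the concentric ball of half the radius. Fix $t>0$ so small that $[0,t]\times\bar O$ lies in the domain of $z$, and that $X^x$ leaves $O$ before time $t$ with probability at most $\frac14$ for $x\in O'$. The functions $f_N=\one_Oe^{iNz(t,\cdot)}$ tend weakly to $0$ by the Riemann--Lebesgue lemma, and so do the $P_tf_N$. But $|P_tf_N|\ge\frac12$ on $O'$. Hence (C$_O$) fails. Since (I$_O$) holds by 1), Theorem \ref{main}-2) applies.
\end{proof}

\subsection{Markovian BSDEs without Markovian solutions}

A solution $(Y,Z)$ of \eqref{bsde}, with $Z$ square integrable, is called \emph{Markovian} if there is a Borel function $u$ such that $Y_s=u(s,X^{t,x}_s)$, $ds\otimes dP$-a.e.

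\begin{corollary}\label{markov}
Suppose that \textup{(I$_{\R^k}$)} holds, as is the case when $X$ is controllable.

\textup{1)} Assume \textup{(C)}, and let $g$ and $F=F(t,x,y)$ be bounded and continuous. Then, for every $t$ and a.e.\ $x$, the BSDE \eqref{bsde} has a Markovian solution.

\textup{2)} Assume that \textup{(C)} fails. Then there is a bounded H\"older continuous generator $F(t,x,y)$ with values in $\R^2$ such that \eqref{bsde}, with $g=0$, has no Markovian solution for any starting point $(t,x)$ with $t<T$.
\end{corollary}

\begin{proof}
For a Borel function $u$, put
\[
\tilde u(s,\cdot)=P_{T-s}g+\int_s^TP_{s'-s}F(s',\cdot,u(s',\cdot))\,ds'.
\]
By the Markov property, $\tilde u(s,X_s^{t,x})$ is the $Y$-component of the solution of the BSDE with terminal value $g(X_T^{t,x})$ and driver $F(s,X_s^{t,x},u(s,X_s^{t,x}))$.

1) Let $u$ be the solution given by Theorem \ref{main}-1). By Lemma \ref{linear}(b), $u=\tilde u$ a.e. By Lemma \ref{linear}(a), for a.e.\ $x$ we have $u(s,X_s^{t,x})=\tilde u(s,X_s^{t,x})$, $ds\otimes dP$-a.e. So this process solves \eqref{bsde}.

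2) Take $F$ from Theorem \ref{main}-2) with $\omega(s)=\sqrt s$, and suppose that $Y_s=u(s,X^{t,x}_s)$ solves \eqref{bsde}. For a.e.\ $s\in(t,T)$ we then have $u(s,\cdot)=\tilde u(s,\cdot)$ almost everywhere for $P_{s-t}(x,\cdot)$. By irreducibility, the equality holds Lebesgue-a.e. Thus $\tilde u$ is a distributional solution of $(\cP^{(0,F)})$ on $(t,T]$, which is impossible.
\end{proof}

The corollary makes no claim about adapted solutions which depend on the whole path of the noise.

\end{document}
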